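\documentclass[12pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\SK}{SK}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}

\title{Reduced Whitehead groups over $p$-adic curves\\ via a norm identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
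\maketitle

\begin{abstract}
We give a short proof of Bhaskhar's theorem that $\SK_1(D)$ vanishes for a central division algebra $D$ of prime exponent $\ell\neq p$ over the function field of a $p$-adic curve. An explicit norm identity takes the place of patching. The proof treats all primes $\ell\neq p$ alike and needs no hypothesis on roots of unity.
\end{abstract}

\section{Introduction}

For a central simple algebra $A$ over a field, every commutator in $A^*$ belongs to the group $\SL_1(A)$ of elements of reduced norm one. The Tannaka--Artin problem asked whether the reduced Whitehead group $\SK_1(A):=\SL_1(A)/[A^*,A^*]$ always vanishes. It vanishes over $p$-adic fields (\cite{NM}), over number fields, and whenever the index is square-free (\cite{W}), but Platonov showed that it can be non-trivial (\cite{Pl}). Baek and Merkurjev have recently proved Suslin's conjecture that an algebra whose index is not square-free acquires non-trivial $\SK_1$ over some extension field (\cite{BM}). Further vanishing theorems must therefore depend on the base field.

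\begin{question}[Suslin, \cite{Su}]
Let $\ell$ be a prime. Does $\SK_1$ vanish for all algebras of index $\ell^2$ over fields of cohomological dimension $3$?
\end{question}

For $\ell=2$ the answer is yes, by work of Rost and Merkurjev (\cite{KMRT}, \S17; \cite{Me}). The function field $F$ of a $p$-adic curve has cohomological dimension $3$, and a central division algebra $D/F$ of prime exponent $\ell\neq p$ has index at most $\ell^2$ (\cite{S97}, \cite{S98}). Bhaskhar proved that $\SK_1(D)$ is trivial for such $D$, provided that $\mu_{\ell^2}\subset F$ (\cite{Bh}, Theorem 13.8). For odd $\ell$, her proof constructs two auxiliary subfields of $D$ by Harbater--Hartmann--Krashen patching. It classifies the points of a model, colours a dual graph to make the local data compatible, and ends with a second patching argument involving degree three Galois cohomology. Pei has since used patching to prove a unitary analogue in exponent $2$ (\cite{Pei}).

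In this paper we prove Bhaskhar's theorem without any of these constructions, and without the assumption on roots of unity (Theorem \ref{main}). No result of \cite{Bh} is used.

The argument runs as follows. Let $S$ be the finite set of valuations of $F$ given by the curves along which $D$ ramifies on a suitable model, and let $\pi\in F$ be a parameter at each of them. Any $z\in\SL_1(D)$ is a product of commutators over the completions at $S$. By weak approximation we may thus assume that $z=1+\pi x$ with $x$ integral at $S$. Now consider the curve
\[
R(t)=1+\pi t^{\ell-1}(t-1+x)
\]
in $D$. It meets the hypersurface $\Nrd=1$ in $R(0)=1$, in $R(1)=z$, and in some further points defined over finite extensions $E_j/F$. A resultant computation shows that the product of all the intersection points is $1$. So $z^{-1}$ is a product of norms of elements of the groups $\SL_1(D\otimes E_j)$. The curve is chosen so that all ramification indices of $E_j/F$ above $S$ are divisible by $\ell$. This forces $D\otimes E_j$ to have index at most $\ell$, and Wang's theorem finishes the proof.

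The new step is this norm identity with control of the ramification (Lemma \ref{identity}). It rests on two classical devices: Weil reciprocity on the line, and passing to the residual intersection with a rational curve, as in Springer's theorem on odd degree extensions. Approximation by commutators goes back to Wang's treatment of number fields. Taking norms from extensions which lower the index is also the guiding idea of \cite{PPS}, \cite{Bh} and \cite{Pei}, and a local-global principle modulo such norms appears for $K_2$ over global fields in \cite{Ma}. Our local vanishing statement is well known, and our index bound follows Saltman's method of splitting ramification (\cite{S97}, \cite{S98}).

The second section recalls standard facts and proves two lemmata on norms. The third fixes a model and reduces the theorem to two statements. The first of these concerns codimension one points and is proved in the fourth section. The fifth section splits $D$ at finitely many closed points, and the sixth deduces the second statement and the theorem.

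\section{Lemmata}

\subsection{Notation and standard facts}

Throughout, $\ell$ and $p$ are distinct primes. For an algebra $A/F$ and a field extension $E/F$, we write $A_E$ for $A\otimes_FE$. If $F$ contains a primitive $\ell^{\mathrm{th}}$ root of unity $\zeta$, then $(a,b)$ is the algebra with generators $i,j$ and relations $i^\ell=a$, $j^\ell=b$, $ij=\zeta ji$. In it, $(i+j)^\ell=a+b$.

Let $v$ be a discrete valuation of $F$, normalized by $v(F^*)=\mathbb{Z}$, whose residue field $\kappa$ has characteristic different from $\ell$. An $\ell$-torsion class in $\Br(F)$ is \emph{unramified} at $v$ if it comes from the Brauer group of the valuation ring, or equivalently if its residue in $\mathrm{H}^1(\kappa,\mathbb{Z}/\ell)$ is zero. The residue can be computed over the completion $F_v$. In a finite extension of valued fields, it is restricted to the new residue field and multiplied by the ramification index (\cite{CTS}, Chapters 1 and 3).

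Given a finite set $S$ of such valuations, we call a finite extension $E/F$ \textbf{$S$-ramified} if $\ell$ divides the ramification index $e(w/v)$ for every $v\in S$ and every extension $w$ of $v$ to $E$.

Let $K$ be a $p$-adic field. A \emph{model} of a function field in one variable over $K$ is a regular integral scheme with that function field, flat and projective over $\OO_K$. We use the following results.

\begin{enumerate}
\item[(A)] Over an infinite field, $\SK_1(A)$ depends only on the Brauer class of $A$, and it is trivial if the index of $A$ is $1$ or a prime (\cite{W}; \cite{Dr}, \S23).

\item[(B)] Over a $p$-adic field or a global field of positive characteristic, every central simple algebra has index equal to its exponent and has surjective reduced norm (\cite{We}, Chapters X--XIII).

\item[(C)] Models exist. A model of a field is dominated by some model of any given finite extension. After finitely many blowups at closed points, the total transform of a given divisor is supported on regular curves with normal crossings (\cite{Li}; \cite{Liu}, \S8.3 and \S9.2).

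\item[(D)] An $\ell$-torsion Brauer class of the function field of a model $\XX$ which is unramified along all curves through a point $P$ comes from $\Br(\OO_{\XX,P})$. If it is unramified along all curves of $\XX$, then it is zero. This is purity in dimension two together with Grothendieck's theorem that $\Br(\XX)=0$ (\cite{Gr}, II, Proposition 2.3; III, Th\'eor\`eme 3.1 and Remarque 2.5).
\end{enumerate}

Two standard descriptions of the local structure of algebras are recalled where they are needed, in Sections \ref{codimone} and \ref{closed}.

\subsection{Norms and commutators}

\begin{lemma}[Transfer]\label{transfer}
Let $D$ be a central division algebra of degree $n$ over an infinite field $F$, and let $E/F$ be a finite extension with $\SK_1(D_E)$ trivial.
\begin{enumerate}
\item[a.] If $L$ is a maximal subfield of $D$ and $y\in L_E$ satisfies $\N_{L_E/E}(y)=1$, then $\N_{L_E/L}(y)\in[D^*,D^*]$.
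\item[b.] The group $\SK_1(D)$ is killed by $[E:F]$. In particular, it is always killed by $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=[E:F]$. A basis of $E/F$ is a basis of $D_E$ as a right $D$-module, so left multiplication embeds $D_E$ in $\M_r(D)$. On $L_E$ this is the regular representation $L_E\to\M_r(L)$. The Dieudonn\'e determinant $\GL_r(D)\to D^*/[D^*,D^*]$ is a homomorphism to an abelian group, and on $\GL_r(L)$ it is induced by the usual determinant (\cite{Dr}, \S20). It therefore sends $y$ to the class of $\N_{L_E/L}(y)$. But $\Nrd_{D_E}(y)=\N_{L_E/E}(y)=1$, so $y$ is a product of commutators in $D_E^*$. This proves a.

For b., apply a.\ to $y=z\otimes1$, where $z\in\SL_1(D)$ and $L$ contains $z$. The last assertion is the case where $E$ is a splitting field of degree $n$.
\end{proof}

\begin{lemma}[The norm identity]\label{identity}
Let $L/F$ be a field extension whose degree $n$ is a power of $\ell$. Let $S$ be a finite set of discrete valuations of $F$ with residue characteristics different from $\ell$, and let $\pi\in F^*$ satisfy $v(\pi)=1$ for all $v\in S$. Suppose that $z=1+\pi x\in L$ has norm $1$ over $F$, and that $x$ is integral over the valuation ring of each $v\in S$. Then there exist $S$-ramified extensions $E_1,\dots,E_r$ of $F$ and elements $y_j\in L_{E_j}$ such that
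\[
\N_{L_{E_j}/E_j}(y_j)=1\ \text{ for all } j\qquad\text{and}\qquad z^{-1}=\prod_{j=1}^r\N_{L_{E_j}/L}(y_j).
\]
\end{lemma}

\begin{proof}
Let $x=x_1,\dots,x_n$ be the roots, in an algebraic closure $\overline{F}\supseteq L$, of the characteristic polynomial of $x$ for $L/F$. Set
\[
R(t)=1+\pi t^{\ell-1}(t-1+x)\in L[t],\qquad
\Phi(t)=\prod_{k=1}^n\left(1+\pi t^{\ell-1}(t-1+x_k)\right).
\]
Thus $\Phi=\N_{L[t]/F[t]}(R)\in F[t]$. Since $\Phi\equiv1 \bmod t^{\ell-1}$ and $\Phi(1)=\N_{L/F}(z)=1$, we can write
\begin{equation}\label{factor}
\Phi(t)-1=\pi^n\,t^{\ell-1}(t-1)\,q_1(t)\cdots q_r(t)
\end{equation}
with $q_j\in F[t]$ monic and irreducible, not necessarily distinct. Let $E_j=F(\theta_j)$ for a root $\theta_j\in\overline F$ of $q_j$, and let $y_j\in L_{E_j}=L[t]/(q_j)$ be the class of $R$. Then $\N_{L_{E_j}/E_j}(y_j)=\Phi(\theta_j)=1$.

\emph{The product of the norms.} Let $\rho$ run over the $\ell$ roots of $R$ and $\theta$ over the $n\ell$ roots of $\Phi-1$, with multiplicities. As $R$ divides $\Phi$, we have $\Phi(\rho)=0$. Hence
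\[
\prod_\theta R(\theta)=\pi^{n\ell}\prod_{\theta,\rho}(\theta-\rho)
=(-1)^{n\ell^2}\prod_\rho\left(\Phi(\rho)-1\right)=(-1)^{n\ell^2+\ell}=1,
\]
because $n\ell^2$ and $\ell$ have the same parity. By \eqref{factor}, the left side equals
\[
R(0)^{\ell-1}R(1)\prod_j\N_{L_{E_j}/L}(y_j)=z\prod_j\N_{L_{E_j}/L}(y_j).
\]

\emph{The ramification.} Let $v\in S$, and let $w:\overline F^*\to\mathbb{Q}$ be any valuation extending $v$. Choose $\lambda\in\overline F$ with $\lambda^\ell=\pi$. The polynomial
\[
\Phi(s/\lambda)-1=\prod_{k=1}^n\left(1+s^\ell+\lambda(x_k-1)s^{\ell-1}\right)-1
\]
in $s$ is monic with $w$-integral coefficients. Its reduction is $(1+s^\ell)^n-1$, which vanishes to order exactly $\ell$ at $s=0$, since $n$ is non-zero in the residue field. So exactly $\ell$ of its roots, counted with multiplicity, have positive value, and the others are units. The factor $t^{\ell-1}(t-1)$ in \eqref{factor} already contributes $\ell$ roots of positive value, namely $0$ taken $\ell-1$ times and $\lambda$. Thus every $\lambda\theta_j$ is a unit, that is, $w(\theta_j)=-1/\ell$. Every extension of $v$ to $E_j$ is the restriction of some such $w$, so $E_j/F$ is $S$-ramified.
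\end{proof}

\section{Reductions and strategy}

\subsection{The set-up}\label{setup}

From now on, $F$ is the function field of a curve over a $p$-adic field $K$, and $D/F$ is a central division algebra of exponent $\ell$. Its degree $n$ is a power of $\ell$.

The extension $F(\mu_\ell)/F$ has degree prime to $\ell$, so $D$ remains a division algebra of exponent $\ell$ over it. If $\SK_1$ of that algebra is trivial, then Lemma \ref{transfer}b shows that $\SK_1(D)$ is killed by two coprime integers. We may therefore assume that $\mu_\ell\subset F$.

Using (C), fix a model $\XX$ of $F$ on which the special fiber and the curves along which $D$ is ramified together form a union $\mathcal{H}$ of regular curves with normal crossings. Let $S$ be the finite set of discrete valuations of $F$ given by the curves of $\XX$ along which $D$ is ramified. The residue field of each $v\in S$ is a $p$-adic field or a global field of characteristic $p$.

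\subsection{Strategy}

\begin{proposition}\label{strategy}
The group $\SK_1(D)$ is trivial provided that
\begin{enumerate}
\item[(1)] $\SK_1(D_{F_v})$ is trivial for every $v\in S$, and
\item[(2)] $\SK_1(D_E)$ is trivial for every $S$-ramified extension $E/F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z\in\SL_1(D)$, and choose $\pi\in F^*$ with $v(\pi)=1$ for all $v\in S$. By (1), we can write $z=\prod_{i=1}^m[a_{i,v},b_{i,v}]$ in $D_{F_v}^*$ for each $v\in S$. Adding trivial factors makes $m$ independent of $v$. By weak approximation, $D$ is dense in $\prod_{v\in S}D_{F_v}$. Choosing $a_i,b_i\in D^*$ near $a_{i,v},b_{i,v}$ for all $v\in S$, we can make
\[
z'=z\Bigl(\prod_{i=1}^m[a_i,b_i]\Bigr)^{-1}
\]
as close to $1$ as we like in each $D_{F_v}$. In particular, we can arrange that the reduced characteristic polynomial of $x=(z'-1)/\pi$ has $v$-integral coefficients for all $v\in S$.

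Let $L$ be a maximal subfield of $D$ containing $z'$. Then $\N_{L/F}(z')=\Nrd(z')=1$, so Lemma \ref{identity} gives $z'^{-1}=\prod_j\N_{L_{E_j}/L}(y_j)$, where $E_j/F$ is $S$-ramified and $y_j$ has norm one over $E_j$. By (2) and Lemma \ref{transfer}a, each factor lies in $[D^*,D^*]$. Hence so do $z'$ and $z$.
\end{proof}

It remains to verify (1) and (2).

\section{At codimension one points}\label{codimone}

Statement (1) is known from the work of Platonov and Ershov (\cite{Pl}, \cite{Er}; see also \cite{So}). We include the usual argument for completeness.

Let $\Delta$ be a central division algebra over a complete discretely valued field with residue field $\kappa$, and assume that its degree is invertible in $\kappa$. Let $\overline\Delta$ be the residue division algebra, $Z$ the center of $\overline\Delta$, and $\Pi$ a parameter of $\Delta$. Then $Z/\kappa$ is cyclic, conjugation by $\Pi$ induces a generator $\sigma$ of $\Gal(Z/\kappa)$, and the exponent of $\overline\Delta$ divides that of $\Delta$ (\cite{JW}, \S1 and \S5). Moreover, every unit $y$ of the valuation ring of $\Delta$ satisfies (\cite{Er})
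\begin{equation}\label{residuenorm}
\overline{\Nrd_\Delta(y)}=\N_{Z/\kappa}\left(\Nrd_{\overline\Delta}(\overline y)\right).
\end{equation}

\begin{proposition}\label{local}
For every $v\in S$, the group $\SK_1(D_{F_v})$ is trivial.
\end{proposition}

\begin{proof}
By (A), we may replace $D_{F_v}$ by its underlying division algebra $\Delta$, whose degree $d$ is a power of $\ell$. Fact (B) applies to the field $Z$. So $\Nrd_{\overline\Delta}$ is surjective and $\overline\Delta$ has index dividing $\ell$. By (A), $\SK_1(\overline\Delta)$ is trivial.

Let $z\in\SL_1(\Delta)$. It is a unit. By \eqref{residuenorm} and Hilbert 90, $\Nrd_{\overline\Delta}(\overline z)=\sigma(b)/b$ for some $b\in Z^*$. Choose a unit $y\in\Delta$ with $\Nrd_{\overline\Delta}(\overline y)=b$. After dividing $z$ by the commutator $\Pi y\Pi^{-1}y^{-1}$, we have $\Nrd_{\overline\Delta}(\overline z)=1$. Then $\overline z$ is a product of commutators in $\overline\Delta^*$. Lifting these and dividing again, we reduce to the case $\overline z=1$.

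Hensel's lemma in the field $F_v(z)$ now gives $z=c^d$ with $\overline c=1$. The element $\Nrd_\Delta(c)$ is a $d^{\mathrm{th}}$ root of unity, and its residue is $1$ by \eqref{residuenorm}, so it equals $1$. By Lemma \ref{transfer}b, $z=c^d\in[\Delta^*,\Delta^*]$.
\end{proof}

\section{At closed points}\label{closed}

Let $P$ be a closed point of $\XX$. Write $A_P$ for its local ring, $\mathfrak m_P$ for the maximal ideal, and $k_P$ for the residue field, which is finite of characteristic $p$. Let $F_P$ be the fraction field of the henselization $A_P^h$.

Choose generators $\pi_P,\delta_P$ of $\mathfrak m_P$ such that $\mathcal H$ is contained in the divisor $\pi_P\delta_P=0$ near $P$. Saltman's description of classes ramified along a normal crossing (\cite{S97}, Proposition 1.2) says that, modulo $\Br(A_P)$, the class of $D$ has one of the forms
\[
\textbf{Type I: }\ (u,\pi_P)+(u',\delta_P),\qquad\qquad
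\textbf{Type II: }\ (u\pi_P^m,\,u'\delta_P),
\]
where $u,u'\in A_P^*$ (possibly equal to $1$) and $0<m<\ell$. Since $\Br(A_P^h)=\Br(k_P)=0$, this expression is the class of $D$ over $F_P$. The splitting field used below in Type II is also used at the ``cold'' points in \cite{Bh}.

\begin{proposition}\label{points}
Let $\Sigma$ be a finite set of closed points of $\XX$. There exists $g\in F^*$ such that $F_P(\sqrt[\ell]{g})$ splits $D$ for every $P\in\Sigma$.
\end{proposition}

\begin{proof}
We may assume that $\Sigma$ is non-empty. We first find, for each $P\in\Sigma$, an element $g_P\in A_P$ such that $F_P(\sqrt[\ell]{g_P})$ splits $D$.

In Type I, let $g_P$ be a unit whose residue generates the cyclic group $k_P^*$. By Hensel's lemma, $u$ and $u'$ become $\ell^{\mathrm{th}}$ powers in $F_P(\sqrt[\ell]{g_P})$, so this field splits $D$.

In Type II, let $g_P=u\pi_P^m+u'\delta_P$. Since $\pi_P$ and $g_P$ generate $\mathfrak m_P$, the element $g_P$ is prime in both $A_P$ and $A_P^h$. The relation $(i+j)^\ell=g_P$ makes $F_P(\sqrt[\ell]{g_P})$ a maximal subfield of $(u\pi_P^m,u'\delta_P)$, so this field splits $D$. Let $\Gamma_P\subset\XX$ be the integral curve defined at $P$ by $g_P$. As $g_P$ does not divide $\pi_P\delta_P$, this curve is not in the special fiber. It is therefore the spectrum of a domain finite over $\OO_K$. Such a domain is local, because $\OO_K$ is complete. Thus $P$ is the only closed point on $\Gamma_P$.

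Let $B$ be the semi-local ring of $\XX$ at $\Sigma$. It is regular, so every divisor on $\Spec B$ is principal. Choose $h\in B$ whose divisor is the sum of the curves $\Gamma_P$ over the points $P\in\Sigma$ of Type II. Since $\Gamma_P$ contains no point of $\Sigma$ other than $P$, we have $g_P/h\in A_P^*$ for every $P\in\Sigma$, of either type. By the Chinese remainder theorem, there is $c\in B$ with $c\equiv g_P/h \bmod\mathfrak m_P$ for all $P\in\Sigma$. Put $g=ch$. Then $g/g_P\in1+\mathfrak m_P$ is an $\ell^{\mathrm{th}}$ power in $F_P$ for every $P\in\Sigma$.
\end{proof}

\section{Solving the problem over $S$-ramified extensions}

\begin{proposition}\label{index}
If $E/F$ is $S$-ramified, then the index of $D_E$ divides $\ell$.
\end{proposition}

\begin{proof}
Choose a model $\YY$ of $E$ dominating $\XX$. Let $\mathcal R\subset\YY$ be the union of the finitely many curves along which $D_E$ is ramified.

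Each of these curves maps to a closed point of $\XX$. Indeed, its valuation $w$ is non-trivial on $F$, since $E/F$ is finite. So if the curve were not contracted, $w$ would extend the valuation $v$ of a curve on $\XX$. If $v\notin S$, the residue of $D$ at $v$ is zero. If $v\in S$, that residue is killed by $e(w/v)$. In both cases $D_E$ would be unramified at $w$, a contradiction. The image $\Sigma$ of $\mathcal R$ in $\XX$ is thus a finite set of closed points.

Let $g$ be given by Proposition \ref{points} for this $\Sigma$, and set $E'=E(\sqrt[\ell]{g})$. Since $[E':E]$ divides $\ell$, it suffices to show that $E'$ splits $D$. Choose a model $\ZZ$ of $E'$ dominating $\YY$. By (D), we need only check that $D_{E'}$ is unramified at each codimension one point $\xi$ of $\ZZ$. Let $Q\in\YY$ and $P\in\XX$ be the images of $\xi$.

If $Q\notin\mathcal R$, then $D_E$ comes from $\Br(\OO_{\YY,Q})$ by (D). Hence $D_{E'}$ comes from $\Br(\OO_{\ZZ,\xi})$ and is unramified at $\xi$.

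If $Q\in\mathcal R$, then $P\in\Sigma$. The local inclusion of $A_P$ in the completion $\widehat{\OO}_{\ZZ,\xi}$ extends to $A_P^h$. The extension is still injective, because $A_P^h$ is a domain algebraic over $A_P$. So the completion of $E'$ at $\xi$ contains both $F_P$ and an $\ell^{\mathrm{th}}$ root of $g$. It therefore splits $D$, and again $D_{E'}$ is unramified at $\xi$.
\end{proof}

Proposition \ref{local} gives condition (1) of Proposition \ref{strategy}, and Proposition \ref{index} together with (A) gives condition (2). In view of the reduction in Section \ref{setup}, we have proved:

\begin{theorem}\label{main}
Let $\ell\neq p$ be primes. For every central division algebra $D$ of exponent $\ell$ over the function field of a curve over a $p$-adic field, the group $\SK_1(D)$ is trivial. \qed
\end{theorem}

\end{document}
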